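\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{A Deterministic, Almost Optimal Construction of Trapezoidations for Self-Intersecting Polygonal Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Randomized Incremental Construction computes the trapezoidation of $h$ polygonal chains with $n$ edges and $k$ crossings in expected time close to the lower bound $\Omega(n+k+h\log h)$.
The deterministic bounds are far weaker: $\O(n\log n+k)$, which holds for arbitrary segments, and Chan's recent $\O(n+h\log h+kn^{\varepsilon})$.
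Even for one polygon with $k=\Theta(n)$, no deterministic $o(n\log n)$ algorithm was known.

We give, for every constant $c$, a deterministic algorithm with running time
\[
\O\big(n+k+h\log h+\min\{n,k\}\log^{(c)}n\big),
\]
where $\log^{(c)}$ is the $c$ times iterated logarithm.
This i) solves Chazelle's 1991 problem of finding the self-intersections of a polygon in $\O(n+k)$ time deterministically, unless $k$ is within a factor $\log^{(c)}n$ of $n$, ii) answers Chan's question for a bound with polylogarithmic cost per crossing, and iii) derandomizes the linear-time algorithms of Eppstein, Goodrich, and Strash for geometric graphs.
We reduce the remaining range of $k$ to a question about decision trees.
\end{abstract}

\section{Introduction}
The trapezoidation of a set of segments is the standard example for Randomized Incremental Construction (RIC).
Inserting $n$ segments with $k$ crossings in random order builds it in $\O(n\log n+k)$ expected time, and the history of the insertions is a search structure for point location~\cite{CS89,Mul90,Sei91}.
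Tail estimates measure how far such algorithms can be trusted~\cite{CMS93}.
Gudmundsson and Seybold~\cite{GS22} study them with the aim of worst-case guarantees, and name derandomization among the questions that remain unsettled.

For unrelated segments, randomness is known to be unnecessary~\cite{CE92,Bal95}.
In most applications, however, the segments are the edges of a few polygons, maps, or networks, and then the term $n\log n$ is no lower bound.
Chazelle~\cite{Cha91} computed the trapezoidation of a simple polygon in linear time and asked whether $\O(n+k)$ time suffices for a polygon with $k$ self-intersections.
Random sampling comes very close to this bound.
Deterministic algorithms have not, because the usual substitute for a sample of $n/\log n$ edges, an $\varepsilon$-net, takes $\Theta(n\log n)$ time to construct by general methods.

\subsection{Related Work}
Let the input consist of $h$ chains.
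For $k=0$ and $h=1$, there are now simpler linear-time algorithms than Chazelle's, a randomized one by Amato, Goodrich, and Ramos~\cite{AGR01} and a recent one by Dallant and Iacono~\cite{DI26}.
For $k=0$ and general $h$, Bar-Yehuda and Chazelle~\cite{BC94} obtained $\O(n+h\log^{1+\varepsilon}h)$ time, and Chan~\cite{Cha26} the optimal $\O(n+h\log h)$.

With crossings, Clarkson, Cole, and Tarjan~\cite{CCT92} achieve $\O(n\log^*n+k+h\log h)$ expected time.
Eppstein, Goodrich, and Strash~\cite{EGS10} combine sampling with planar separators to get $\O(n+k\log^{(c)}n)$ expected time for connected input, which Chan~\cite[Appendix~A]{Cha26} extends to $h$ chains.

The first deterministic improvement over $\O(n\log n+k)$ is Chan's bound $\O(n+h\log h+kn^{\varepsilon})$~\cite{Cha26}.
His main open question is whether $\O(n+h\log h+k)$ is possible, and he proposes deterministic $\O(n+h\log h+k\log^{\O(1)}n)$ time as an intermediate goal.
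Table~\ref{tab} lists these bounds.

\begin{table}[t]\centering
\begin{tabular}{|l|l|l|l|}\hline
Guarantee & Source & Time & Equals $\O(n+k)$ if\\ \hline
Expected & \cite{CCT92} & $\O(n\log^*n+k)$ & $k\ge n\log^*n$\\
Expected & \cite{EGS10} & $\O(n+k\log^{(c)}n)$ & $k\le n/\log^{(c)}n$\\ \hline
Deterministic & \cite{CE92} & $\O(n\log n+k)$ & $k\ge n\log n$\\
Deterministic & \cite{Cha26} & $\O(n+kn^{\varepsilon})$ & $k\le n^{1-\varepsilon}$\\
Deterministic & Theorem~\ref{thm:main} & $\O(n\log^{(c)}n+k)$ & $k\ge n\log^{(c)}n$\\
Deterministic & Theorem~\ref{thm:main} & $\O(n+k\log^{(c)}n)$ & $k\le n/\log^{(c)}n$\\ \hline
\end{tabular}
\caption{Trapezoidation of one chain with $n$ edges and $k$ crossings, for arbitrary constants $c$ and $\varepsilon>0$. For $h$ chains, add $\O(h\log h)$.}\label{tab}
\end{table}

\subsection{Contribution}
We reduce the problem, deterministically and in optimal time, to instances of polylogarithmic size.

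Section~\ref{sec:net} constructs the replacement for the random sample.
We keep two ideas from earlier work: distributing chains over an interval tree~\cite{BC94}, and extracting a net from a separator of a trapezoidation that is already known~\cite{Cha26}.
Chan unites the nets of few large parts, and loses a factor equal to the number of parts that a vertical line can meet.
We unite the nets of very many small parts, which we call combs.
The main result of the section is that this costs only a polylogarithmic factor, once a negligible part of the input is disregarded.

Section~\ref{sec:regions} turns the net into a partition of the plane into small regions that few edges leave.
A net only controls the vertical sides of trapezoids.
We control the other sides by letting the vertical walls pass through several edges.

Section~\ref{sec:main} deals with the edges that do leave their region and proves the time bound stated in the abstract (Theorem~\ref{thm:main}).
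We do not obtain $\O(n+k)$ when $n/\log^{(c)}n<k<n\log^{(c)}n$.
Section~\ref{sec:appl} gives applications, and shows that the mere existence of decision trees of linear depth would close this gap.

\section{Recap: Trapezoidations and Separators}\label{sec:recap}
We work on the real RAM.
The input $G$ is a set of $h$ polygonal chains with $n$ edges and $k$ crossings, inside a bounding box.
Its \emph{planarization} lists the crossings on each edge in sorted order.
Its \emph{trapezoidation} $\T(G)$ is obtained by drawing a vertical \emph{wall} from each vertex and crossing up and down to the next edge or the box.
We assume that $n$ exceeds a suitable constant, and put
\[
\ell:=\lceil\log_2 n\rceil,\qquad N:=n+k+h\log_2 n=\O(n+k+h\log h).
\]
Iterated logarithms are taken to be at least $1$.
The algorithm need not know $k$.

We use the following deterministic results.
\begin{itemize}
\item[(F1)] The trapezoidation of $\nu$ segments with $\kappa$ crossings can be computed in $\O(\nu\log\nu+\kappa)$ time~\cite{CE92}.
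\item[(F2)] The trapezoidation of a crossing-free straight-line graph with $\nu$ edges and $\eta$ components, given with the cyclic order at each vertex, can be computed in $\O(\nu+\eta\log\eta)$ time~\cite{Cha91,Cha26}.
\item[(F3)] For every fixed $\varepsilon>0$, $\T(G)$ can be computed in $\O(n+h\log h+kn^{\varepsilon})$ time~\cite{Cha26}.
\item[(F4)] Given a subdivision of the box into $M$ trapezoids and $r\ge1$, one can find in $\O(M)$ time an \emph{$r$-separator}: a set of $\O(M/\sqrt r)$ trapezoids whose removal leaves components of at most $r$ trapezoids in the dual graph~\cite{Goo95}.
\item[(F5)] Such a subdivision can be preprocessed in $\O(M)$ time for point location in $\O(\log M)$ time~\cite{Kir83}.
\end{itemize}
By (F2), it suffices to compute the planarization.

Cut the chains into $\O(n/\ell+h)=\O(N/\ell)$ subchains of at most $\ell$ edges, called \emph{atoms}.
The first vertex of an atom is its \emph{anchor}.
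An atom is \emph{heavy} if it takes part in at least $\ell^2$ crossings, and \emph{light} otherwise.
There are at most $2k/\ell^2$ heavy atoms, so they have $\O(N/\ell)$ edges in total.

Our reduction asks for the planarizations of other sets of chains, with parameters $n_i,k_i,h_i$.
A collection of such subinstances is a \emph{small batch} if
\begin{equation}\label{eq:batch}
\max_i n_i=\O(\ell^{99}),\quad
\sum_i n_i=\O\Big(n+\frac N\ell\Big),\quad
\sum_i k_i=\O\Big(k+\frac N\ell\Big),\quad
\sum_i h_i\log n_i=\O(N).
\end{equation}
No exponent has been optimized.

As usual, symbolic perturbation lets us assume general position: no vertex lies on a non-incident edge, no three edges share a point, and all vertices and crossings have distinct $x$-coordinates.
(For degenerate input, $k$ counts the pairs of non-adjacent edges that meet.)
In a subinstance, we shorten each chain infinitesimally at both ends and break the remaining ties by a still smaller perturbation.
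The recursion has constant depth, so every predicate involves $\O(1)$ input coordinates and infinitesimals and takes constant time.

\section{Deterministic nets using Combs}\label{sec:net}
We look for a set $R$ of $\O(N/\ell)$ edges such that a vertical segment that avoids $R$ meets few atoms.

First we build an interval tree on the atoms.
Take the vertical line $\Lambda$ infinitesimally to the right of the median of their leftmost $x$-coordinates, store the atoms that cross $\Lambda$ at the root, and recurse on both sides.
This takes $\O(N)$ time, and any vertical line meets atoms of only $\O(\ell)$ nodes.
A vertical segment is \emph{generic} if its supporting line contains no vertex or crossing and is not the line of a node.

Consider an atom of a node with line $\Lambda$, and let $p_1,\ldots,p_j$, $j\le\ell$, be its points on $\Lambda$, in their order along the atom.
These points split the atom into \emph{hairs}.
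Hair $0$ runs backwards from $p_1$ to the anchor.
Hair $i\ge1$ runs from $p_i$ to $p_{i+1}$, or to the end of the atom if $i=j$.
Each hair starts at its \emph{root} on $\Lambda$ and stays on one side of $\Lambda$.
A \emph{family} consists of all hairs with the same node, index, and side.
Thus a node has $\O(\ell)$ families, all hairs together have at most $2n$ edges, and two hairs of a family meet only in crossings of $G$.

Sorting all points on $\Lambda$ would require a version of Jordan sorting~\cite{HMRT86} for curves with crossings.
We only need to sort each family by itself.

\begin{lemma}\label{lem:sort}
All families can be sorted by the heights of their roots in $\O(N)$ total time.
\end{lemma}
\begin{proof}
There are $\O(N/\ell)$ hairs with index $0$ or $1$, and we sort these directly.
Suppose that the two families of a node with index $i\ge1$ are sorted.
The roots of index $i+1$ are the far ends of those hairs of index $i$ that return to $\Lambda$.
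Split these hairs into four lists, according to their side and to whether the far end is above or below the root.
It suffices to sort the far ends of each list and merge the results.

Take a list of upward hairs; the other case is symmetric.
Scan it by increasing roots and keep the pending far ends in a sorted list $Q$.
On reaching a hair $b$, output and remove the elements of $Q$ below its root.
Then insert the far end of $b$ into $Q$ by linear search from the lowest element.
After the scan, output the rest of $Q$.
The output is sorted, because all later far ends are above the current root.

If the search for $b$ passes the far end of a hair $a$, then
$\mathrm{root}(a)<\mathrm{root}(b)<\mathrm{end}(a)<\mathrm{end}(b)$.
Two curves in a half-plane with alternating endpoints on its boundary must cross.
Hence all searches together pass at most $k$ elements.
\end{proof}

Let $L:=\ell^{98}$.
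Cut each sorted family into groups of $L$ consecutive hairs, of which the last may be smaller.
The \emph{hub} of a group is the shortest segment of $\Lambda$ that contains its roots.
The hub and the hairs form a tree, the \emph{comb} of the group; far ends on $\Lambda$ are shortened infinitesimally so that they do not touch the hub.

Walking around a comb at an infinitesimal distance gives a single chain, in which each edge appears twice and each crossing four times.
These chains form a small batch, and their planarizations give those of the combs.
For each comb we compute the trapezoidation by (F2) and an $\ell^2$-separator by (F4).
Let $R$ be the set of edges of $G$ that contain the top or bottom side of a separator trapezoid of some comb.
Then $|R|=\O((n+k)/\ell)$.

If a generic vertical segment avoids $R$ and crosses an edge of a comb, then all trapezoids of that comb which it visits lie in one component.
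Therefore
\begin{equation}\label{eq:comb}
\text{a generic vertical segment that avoids $R$ crosses at most $\ell^2$ edges of each comb.}
\end{equation}
The segment might still cross a few edges in each of very many combs.
We show that only few hairs can be responsible for this.

\begin{observation}\label{obs:tripod}
Let $g$ disjoint intervals lie on the boundary of a closed half-plane.
Then the half-plane contains at most $g$ pairwise disjoint connected polygonal sets that each meet three of the intervals.
\end{observation}
\begin{proof}
Suppose there are $t\ge1$ such sets.
In the opposite half-plane, place a vertex next to each interval, and a further vertex that is joined to these $g$ vertices.
Join each set to the vertices of three intervals that it meets, and contract the set to a vertex.
This gives a simple bipartite planar graph, so $3t+g\le2(t+g+1)-4$.
\end{proof}

\begin{theorem}\label{thm:net}
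A set $R$ of $\O(N/\ell)$ edges with the following property can be computed with $\O(N)$ time and one small batch.
One can declare $\O(N/\ell^{44})$ atoms \emph{irregular}, and the others \emph{regular}, such that every generic vertical segment that avoids $R$ meets $\O(\ell^4)$ regular atoms.
\end{theorem}
\begin{proof}
We have described the computation of $R$.
The irregular atoms appear only in the analysis.

Fix a family $F$ with $g$ combs and $k_F$ crossings among its hairs, and let $w:=2\ell^2+1$.
We delete hairs from $F$ in steps.
A \emph{window} is a generic vertical segment that avoids $R$ and has exactly $w$ points on the remaining hairs, including both its endpoints.
In each step, we choose a maximal collection of windows such that no remaining hair meets two of them, and delete all hairs that meet these windows.

We first bound the number $t$ of windows in one step.
By \eqref{eq:comb}, a window meets hairs of at least three combs.
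So we may assume $g\ge3$, and then $g\le2|F|/L$.
Each chosen window, together with the remaining hairs that it meets, is a connected set that lies on one side of $\Lambda$ and meets three hubs.
A chosen window meets no hair of another chosen window.
It also misses the other window itself, since otherwise one of the two would contain an endpoint of the other.
Hence two of the $t$ sets can only meet in a crossing of two hairs, and at most $k_F$ pairs meet.
By Tur\'an's theorem, at least $t^2/(t+2k_F)$ of the sets are pairwise disjoint.
Observation~\ref{obs:tripod} gives $t^2\le g(t+2k_F)$, and thus
\[
t\le g+\sqrt{2gk_F}=\O\big((|F|+k_F)/\sqrt L\big).
\]
The step deletes at most $wt$ hairs.

Next, let $\sigma$ be any generic vertical segment that avoids $R$ and has $D\ge w$ points on the hairs that remain before a step.
It contains $\lfloor D/w\rfloor\ge D/(2w)$ disjoint windows.
By maximality, each of them meets a hair that is deleted in this step.
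So $D$ drops to at most $(1-\frac1{2w})D$.
After $\O(w\log n)$ steps, every such $\sigma$ has fewer than $w$ points on the remaining hairs.

Call an atom irregular if one of its hairs is deleted.
Summing over all families, their number is
\[
\O\big(w^2\ell\,(n+k)/\sqrt L\big)=\O(N/\ell^{44}).
\]
A vertical segment meets hairs of $\O(\ell^2)$ families.
If it is generic and avoids $R$, it therefore meets $\O(\ell^2w)=\O(\ell^4)$ regular atoms.
\end{proof}

The bound $\O(\ell^4)$ does not depend on $L$.
This is what allows us to make the irregular atoms negligible against all losses in the next section.

\section{Few light atoms leave their region}\label{sec:regions}
Throughout this section, $B$ is a given set of atoms with $\O(N/\ell)$ edges in total.
It will be empty in the first application and consist of the heavy atoms in the second.
Let $S$ consist of $R$, the edges of $B$, and the first edge of every atom.
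Since $|S|=\O(N/\ell)$, (F1) computes $\T(S)$ in $\O(N)$ time.

Let $X$ be an $\ell^6$-separator of $\T(S)$, so that $|X|=\O(N/\ell^3)$.
Let $Y$ be the union of the top and bottom sides of the trapezoids in $X$ and of the box.
From each corner of a trapezoid in $X$, shoot a vertical ray up and another one down.
Each ray stops only at the $\ell^2$-th point of $Y$ after its start, or at the box.
Together with $Y$, the rays form a subdivision $\C$ of the box into $\O(N/\ell)$ trapezoids.
The sides that make up $Y$ have no proper crossings, so a plane sweep constructs $\C$ in $\O(N)$ time.

\begin{lemma}\label{lem:cutting}
For each closed trapezoid $\Delta$ of $\C$:
\begin{itemize}
\item[(a)] $\Delta$ meets $\O(\ell^6)$ edges of $S$;
\item[(b)] each vertical side of $\Delta$ meets $\O(\ell^{10})$ regular atoms;
\item[(c)] $\Delta$ meets $\O(\ell^{12})$ atoms that are both light and regular.
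\end{itemize}
\end{lemma}
\begin{proof}
Consider any trapezoid whose top and bottom lie on edges of $G$ or on the box.
An edge that meets it but misses its interior overlaps a side, passes through a corner, or ends on the boundary.
By general position there are $\O(1)$ such edges.
In particular, each closed trapezoid of $\T(S)$ meets $\O(1)$ edges of $S$.

Let $I$ be the open $x$-range of $\Delta$.
No corner of a trapezoid in $X$ with $x$-coordinate in $I$ is vertically separated from the interior of $\Delta$ by fewer than $\ell^2$ points of $Y$, since its ray would enter $\Delta$.
Hence the first $\ell^2$ segments of $Y$ above the interior of $\Delta$ are the same throughout $I$ and contain no such corner there.
The same holds below.
(There are fewer segments if the box is reached.)
Over $I$, these segments bound a \emph{stack} of fewer than $2\ell^2$ trapezoids, one of which is $\Delta$.

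Let $\Delta'$ be a trapezoid of the stack.
Its interior misses $Y$.
It also misses the vertical sides of the trapezoids in $X$, because such a side would end in a corner on or inside $\Delta'$.
So $\Delta'$ lies in one trapezoid of $X$ or in one component of $\T(S)-X$, and thus meets $\O(\ell^6)$ edges of $S$.
This proves (a).

As $R\subseteq S$, the edges of $R$ cut a generic vertical segment in $\Delta'$ into $\O(\ell^6)$ parts.
By Theorem~\ref{thm:net}, the segment meets $\O(\ell^{10})$ regular atoms.
Taking it in $\Delta$ and sufficiently close to a side proves (b).

For (c), only $\O(\ell^8)$ atoms have an edge in $S$ that meets the closed stack.
Let $\alpha$ be any other light, regular atom that meets the interior of $\Delta$.
Its first edge lies outside the stack, so we can follow $\alpha$ from $\Delta$ until it first reaches the boundary of the stack.
It cannot reach the top or bottom, as it would have to cross $\ell^2$ edges of $S$ or touch the box.
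So it reaches the left or right side, and crosses one of two generic vertical segments placed just inside these sides.
These two segments meet $\O(\ell^2\cdot\ell^{10})$ regular atoms.
\end{proof}

We now apply a separator to $\C$, as Eppstein et al.~\cite{EGS10} do with a cutting obtained by sampling.

\begin{theorem}\label{thm:partition}
Given $R$ and $B$, one can compute with $\O(N)$ time and one small batch a set $E$ of atoms and the planarization of $G-E$, such that $E\cap B=\emptyset$ and $E$ contains $\O(N/\ell^3)$ light atoms.
\end{theorem}
\begin{proof}
Let $X'$ consist of an $\ell^{28}$-separator of $\C$ and all trapezoids with more than $\ell^{14}$ vertices of $\C$ on their boundary.
Then $|X'|=\O(N/\ell^{15})$.
A \emph{region} is a trapezoid of $X'$ or a component of $\C-X'$.
A region has at most $\ell^{28}$ trapezoids and $\O(\ell^{42})$ boundary edges, and all regions together have $\O(N/\ell)$ boundary edges.

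Translate $\C$ by a generic infinitesimal vector, so that $G$ meets the region boundaries only in proper crossings.
Lemma~\ref{lem:cutting} remains valid because it concerns closed trapezoids.

Cut the edges of $B$ into \emph{pieces} at the region boundaries.
Every cut point lies on a trapezoid of $X'$, so by Lemma~\ref{lem:cutting}(a) there are $\O(N/\ell)$ pieces, and (F1) finds them in $\O(N)$ time.
Using (F5), assign each piece to the region that contains it, and each atom outside $B$ to the region that contains its anchor.
This also takes $\O(N)$ time.
The subinstance of a region consists of its atoms, its pieces, and its boundary edges, each as a separate chain.

We verify \eqref{eq:batch}.
By Lemma~\ref{lem:cutting}(a), a region receives $\O(\ell^{34})$ atoms and pieces, so its subinstance has $\O(\ell^{42})$ edges.
In total there are $\O(n+N/\ell)$ edges and $\O(N/\ell)$ chains.
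Each atom and piece is in only one subinstance, so at most $k$ crossings occur among them.
All other crossings are between an atom and the boundary of its region, and they are of three kinds.
\begin{itemize}
\item A non-vertical boundary edge is a translated part of an edge of $G$ or of the box. A crossing on it stems from a crossing of $G$ or from a vertex of $G$ at one of its ends. This gives $2k+\O(N/\ell)$ crossings.
\item The vertical boundary edges inside the box lie on sides of trapezoids in $X'$. By Lemma~\ref{lem:cutting}(b), regular atoms cross them $\O(|X'|\,\ell^{10}\cdot\ell)=\O(N/\ell^4)$ times.
\item Irregular atoms cause $\O((N/\ell^{44})\cdot\ell\cdot\ell^{42})=\O(N/\ell)$ crossings.
\end{itemize}
So the batch is small.

Let $E$ be the set of atoms that cross the boundary of their region, which we read off the planarizations.
Each of them meets a trapezoid of $X'$.
By Lemma~\ref{lem:cutting}(c), the number of light ones is $\O(|X'|\,\ell^{12}+N/\ell^{44})=\O(N/\ell^3)$.

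The other assigned atoms and all pieces stay inside their regions.
Hence each crossing of $G-E$ appears in exactly one subinstance.
Discarding the other crossings, and concatenating the lists of the pieces along each edge of $B$, gives the planarization of $G-E$.
\end{proof}

\section{Trapezoidation takes almost optimal time}\label{sec:main}
The set $E$ has few edges, but it may take part in most of the crossings.
We first find these crossings without their order.

\subsection{Where do two plane graphs cross?}
Finke and Hinrichs~\cite{FH95} overlay two connected plane graphs in optimal time.
Our graphs are disconnected, and connecting them could create too many crossings.
Instead we trace the boundary between the points that are vertically nearer to one graph or the other, in the manner of Kirkpatrick's merging of Voronoi diagrams~\cite{Kir79}.

\begin{lemma}\label{lem:overlay}
Consider a red and a blue crossing-free straight-line graph of bounded degree, with $\nu$ edges and $\eta$ components in total.
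Suppose that they meet only in $\kappa$ proper crossings, and that all vertices and crossings have distinct $x$-coordinates.
Then the crossings can be listed, in no particular order, in $\O(\nu+\kappa+\eta\log\nu)$ time.
\end{lemma}
\begin{proof}
Compute both trapezoidations in a common box by (F2).
Refine each by fractional cascading~\cite{CG86,EGS10}, as follows.
Process the trapezoids from top to bottom, and extend a wall through the current trapezoid from every second vertex interior to its top side.
Then do the same from bottom to top.
A new wall uses up two such vertices and creates one, so time and size remain $\O(\nu)$.
Now each trapezoid has $\O(1)$ vertices on its boundary and touches $\O(1)$ trapezoids of its own map.

A \emph{key point} is a vertex of one of the refined maps or a red--blue crossing.
A \emph{cell} is a pair of closed trapezoids, one from each map, whose intersection contains a key point.
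We also regard the cell as this intersection.
There are $\O(\nu+\kappa)$ cells, and a pair can be tested in constant time.
Two cells are \emph{adjacent} if their red trapezoids touch or coincide, and so do their blue ones.
The $\O(1)$ neighbors of a cell can be listed in constant time.

For the highest vertex of each red or blue component, find all cells that contain it by (F5).
Run a breadth-first search from all these cells.
A cell reports a crossing if it lies on the top sides of both its trapezoids, so that no crossing is reported twice.
The search needs no dictionary: as in~\cite{MR99}, the candidates for the next layer only have to be compared with each other and with the last two layers.
Grouping the pairs by the first and then by the second trapezoid, with buckets stored at the trapezoids, does this in time linear in their number.
The time bound follows.
It remains to show that all cells that contain a crossing are reached.

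Regard the top and bottom of the box, and everything outside, as red.
Give each other point the color of the vertically nearest edge, and let $\Gamma$ be the common boundary of the two colors.
In the trapezoidation of the union of both graphs, $\Gamma$ consists of parts of walls and of the midlines of the trapezoids whose top and bottom have different colors.
It lies in the interior of the box and contains all crossings.

The cells cover $\Gamma$.
Indeed, the wall from a vertex or crossing up or down to the next edge lies in one closed trapezoid of each map, and it contains a key point.
A generic point of a midline lies on a vertical segment that joins a red and a blue edge and meets no other edge.
Slide this segment to the right, along the two edges, until one of its ends is a key point.
Until then it stays in the same trapezoid of each map, so these two trapezoids form a cell.
The remaining points of the midline are covered because cells are closed.
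Consequently, the cells that meet one connected component $\Gamma_0$ of $\Gamma$ are connected under adjacency, and it suffices to reach one of them.

Let $\Gamma_0$ contain a crossing, and let $K$ be the complement of its unbounded face.
A sufficiently thin collar around $K$ is connected and misses $\Gamma$, so it has only one color.
Say it is red; the other case is symmetric, as $K$ misses the boundary of the box.
No blue edge enters the collar, so each blue component that meets $K$ lies inside $K$.
There is such a component, because $\Gamma_0$ contains a crossing.
Let $q$ be the highest vertex of these components, and let $p\in\Gamma_0$ be the highest point of $K$ on the vertical line through $q$.

The point $p$ is a limit of blue points of $K$.
Each of them is joined to its nearest edge by a blue vertical segment.
This segment cannot enter the collar, so it ends on a blue edge in $K$, no higher than $q$.
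An edge through the open segment $qp$ would extend to both sides of it, since no other vertex has the $x$-coordinate of $q$, and would block these segments.
So there is no such edge, and $p$ lies on the upward wall of $q$ in the union of both graphs.
Hence some cell contains both $p$ and $q$, and the search starts from it.
\end{proof}

\subsection{Three small batches suffice}
The unordered crossings tell us which atoms are heavy.
With this knowledge, a second application of Theorem~\ref{thm:partition} sorts almost all crossings.

\begin{theorem}\label{thm:reduction}
The planarization of $G$ can be computed deterministically with $\O(N)$ time and three small batches.
\end{theorem}
\begin{proof}
Compute $R$ by Theorem~\ref{thm:net}.
Apply Theorem~\ref{thm:partition} with $B=\emptyset$ to obtain a set $E_1$ and the planarization of $G-E_1$.
The light atoms of $E_1$ have $\O(N/\ell^2)$ edges and the heavy ones have $\O(N/\ell)$.
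So (F1) planarizes $E_1$ in $\O(N)$ time.

Shorten the atoms of $E_1$ infinitesimally at their ends.
The two planarizations are then plane graphs of degree at most four, with $\O(N)$ edges and $\O(N/\ell)$ components.
Lemma~\ref{lem:overlay} lists the crossings between them in $\O(N)$ time.
We now know all crossings of $G$, and count them for each atom.

Apply Theorem~\ref{thm:partition} again, with $B$ the set of heavy atoms.
The resulting set $E_2$ has only light atoms.
So it has $\O(N/\ell^3)$ atoms, which take part in $\O(N/\ell)$ crossings.
Select these crossings from the complete list, sort them by $x$-coordinate in $\O(N)$ time, and distribute them to their edges.
Merging with the planarization of $G-E_2$ gives the planarization of $G$.
\end{proof}

Our main result follows by applying this reduction a constant number of times.

\begin{theorem}\label{thm:main}
For every constant $c\ge1$, the trapezoidation of $h$ polygonal chains with $n$ edges and $k$ crossings can be computed deterministically in time
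\[
\O\big(n+k+h\log h+\min\{n,k\}\log^{(c)}n\big).
\]
\end{theorem}
\begin{proof}
Let $b=\O(\ell^{99})$ bound the sizes in a small batch.
Then $b^{1/99}=\O(\log n)$, and $\log^{(c)}b=\O(\log^{(c+1)}n)$ for $c\ge1$.

By (F1), there is an algorithm with time $\O(N+n\log^{(c)}n)$ for $c=1$.
Given one for $c$, use it on the batches of Theorem~\ref{thm:reduction}.
By \eqref{eq:batch}, the total time is
\[
\O\big(N+(n+N/\ell)\log^{(c)}b\big)=\O\big(N+n\log^{(c+1)}n\big).
\]
So the bound holds for all $c$.

Using (F3) with $\varepsilon=1/99$ on the batches gives the time
\[
\O\big(N+(k+N/\ell)\,b^{1/99}\big)=\O(N+k\log n).
\]
The same induction, with $k$ in place of $n$ as the factor, gives $\O(N+k\log^{(c)}n)$ for all $c$.

Run both algorithms in alternating steps until one of them stops, and apply (F2) to the planarization.
\end{proof}

\section{Further Applications and Improved Results}\label{sec:appl}
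\subsection{Search structures and geometric graphs}
A \emph{geometric graph} is a straight-line drawing that is given with the cyclic order of the edges at each vertex.
As in~\cite{Cha26}, we cut its cycles open and walk around each component, which turns the component into one chain.
The numbers of edges and crossings grow by constant factors.
Theorem~\ref{thm:main}, (F2), and (F5) then give a worst-case counterpart of the search structure of the RIC.

\begin{corollary}
For a geometric graph with $n$ edges, $k$ crossings, and $h$ components, the trapezoidation and a point location structure with size $\O(n+k)$ and worst-case query time $\O(\log n)$ can be built deterministically within the time of Theorem~\ref{thm:main}.
\end{corollary}

This includes the overlay of any number $h$ of connected maps.

Eppstein et al.~\cite{EGS10} show that, once a planarization of size $\O(n)$ is given, separator decompositions, shortest paths, and graph Voronoi diagrams can be computed in $\O(n)$ time.
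The planarization is their only randomized step.

\begin{corollary}
For a connected geometric graph with $n$ vertices, nonnegative edge weights, and $\O(n/\log^{(c)}n)$ crossings, a recursive $\O(\sqrt n)$-separator decomposition, single-source shortest paths, and the graph Voronoi diagram of any set of vertices can be computed deterministically in $\O(n)$ time.
\end{corollary}

\subsection{Only the number of tests matters}
Fix any finite set of tests, each the sign of an integer polynomial in the coordinates of $\O(1)$ vertices, that includes orientation tests and the $x$-comparisons of vertices and crossings.
The \emph{type} of an input specifies the number of edges in each chain and which chains are closed.
Let $\varphi(b)\ge1$ be the least number such that each type with at most $b$ edges has a deterministic decision tree that finds the planarization of every input in general position with at most $\varphi(b)\,(n+k+h\log_2 n)$ tests.
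Following the approach of Pettie and Ramachandran to minimum spanning trees~\cite{PR02}, we can match $\varphi$ without knowing it.

\begin{corollary}
There is a deterministic algorithm that computes the trapezoidation in $\O(\varphi(\log\log n)\,(n+k+h\log h))$ time.
In particular, it is optimal for all $k$ if $\varphi$ is bounded.
\end{corollary}
\begin{proof}
Three levels of Theorem~\ref{thm:reduction} take $\O(N)$ time.
They leave subinstances with at most $b=\O((\log^{(3)}n)^{99})$ edges and with $\sum_i(n_i+k_i+h_i\log n_i)=\O(N)$.

For inputs of this size there are $2^{\O(b)}$ types and $b^{\O(1)}$ possible tests.
The realizable outcomes of all tests can be enumerated in $2^{b^{\O(1)}}$ time by deciding existential sentences over the reals~\cite{Ren92}, and each outcome determines the planarization.
We check all $2^{2^{b^{\O(1)}}}$ trees that repeat no test on a path, and keep the best one for each type.
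This takes $o(n)$ time.
The chosen trees solve all subinstances in $\O(\varphi(b)N)$ time, and $b\le\log\log n$ for large $n$.
\end{proof}

\subsection*{Conclusion and Future Work}
The connectivity of polygonal chains can be exploited without random sampling, however many crossings they have.
Nets of small combs replace the sample, and the resulting worst-case bound exceeds the optimum by less than any fixed iterated logarithm.

The main open question is whether deterministic $\O(n+k)$ time is possible when $k$ is close to $n$.
It suffices to settle this for decision trees, where all computation other than the geometric tests is free.
Our exponents are large and we rely on linear-time triangulation, so a practical deterministic algorithm would also be of interest.

\end{document}
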